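\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,total={6.5in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}

\title{A threshold for the signs of Chern character numbers\\ of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

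\begin{document}
\maketitle

\begin{abstract}
We study characteristic numbers of the Hilbert schemes $S^{[n]}$ of an arbitrary smooth projective surface. The signs of powers of Chern characters turn out to be governed by one linear form, $\delta=7c_2(S)-11c_1(S)^2$. We prove
\begin{enumerate}
\item that for every $k$ and all large $m$ the number $(-1)^{km}\int_{S^{[km]}}\ch_{2k}^m$ has the sign of $\Gamma(\delta/36)$, unless $\delta/36$ is a pole of $\Gamma$,
\item that for every $n$ the Pontryagin number $(-1)^n\int_{S^{[n]}}p_1^n$ is a polynomial in $c_2(S)$ and $\delta$ with nonnegative coefficients, and that the slope $7/11$ is optimal,
\item a closed formula for the generating series of these Pontryagin numbers in terms of Kepler's equation.
\end{enumerate}
\end{abstract}

\begin{center}\small
\begin{tabular}{p{3.2cm}p{11cm}}
$c_1^2,\ c_2$ & The Chern numbers of the smooth complex projective surface $S$.\\
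$\delta$ & The integer $7c_2-11c_1^2=84\chi(\mO_S)-18K_S^2$.\\
$\ch_j,\ p_1=2\ch_2$ & Chern characters and first Pontryagin class of the tangent bundle of $S^{[n]}$.\\
$L_n$ & The line bundle $\det L^{[n]}\otimes(\det\mO_S^{[n]})^{-1}$ for a line bundle $L$ on $S$.\\
$\ep,\ \hbar$ & $\ep_1+\ep_2$ and $-\ep_1\ep_2$, where $\ep_1,\ep_2$ are the tangent weights of $\CC^2$.\\
$O(3)$ & Terms of degree at least $3$ in $\ep,\hbar$, where $\deg\ep=1$ and $\deg\hbar=2$.\\
$[x^j]\{f\}$ & The coefficient of $x^j$ in $f$. Functions of $x$ are expanded at $x=\infty$.\\
$z=e^\zeta$ & The coordinate defined by $x=\sqrt\omega\,(z+z^{-1})$.\\
$\CT$ & The constant term of the expansion at $z=\infty$.
\end{tabular}
\end{center}

\section{Introduction}

\subsection{Background}
Bojko \cite{Boj} determined the cobordism classes and the tautological integrals of the virtual fundamental classes of punctual quot-schemes. On a surface, his cobordism classes depend only on $c_1^2$, and his generating series are finite products. The simplest of these quot-schemes is the Hilbert scheme $S^{[n]}$. It is smooth, so it also has an ordinary cobordism class, and this one is much harder to understand.

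Ellingsrud--G\"ottsche--Lehn \cite{EGL} proved that each Chern number of $S^{[n]}$ is a universal polynomial in $c_1^2$ and $c_2$. Several sign patterns have been noticed since.
\begin{itemize}
\item Thompson observed that these polynomials have nonnegative coefficients for $n\le7$ \cite[Rem.~5.5]{EGL}.
\item Nieper-Wi\ss kirchen \cite{NW} found that the Chern numbers of generalized Kummer varieties are positive up to dimension $14$. He asked whether this holds for all compact hyperk\"ahler manifolds.
\item Oberdieck--Song--Voisin \cite{OSV} proved that $(-1)^n\int\ch_{2k_1}\cdots\ch_{2k_r}>0$ on generalized Kummer varieties of dimension $2n$. They asked the same for other hyperk\"ahler manifolds.
\end{itemize}
We ask on which surfaces the last sign rule holds for $S^{[n]}$, and we answer this for high powers of any single Chern character. For $n=1$ the rule holds when $c_1^2<2c_2$. For large $n$ the boundary moves to the line $11c_1^2=7c_2$, or $K_S^2=\frac{14}3\chi(\mO_S)$, whichever Chern character is used.

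We do not settle the first two questions, and we do not treat general products of different Chern characters.

\subsection{Our methods}
Localization reduces the problem to a sum over partitions, which has to be expanded to second order in the torus weights. The Chern characters of the tangent bundle are quadratic in tautological classes. We first drop the quadratic part and solve Nekrasov's equation \cite{Nek} to second order. We then restore the quadratic part by a heat equation.

The answer is expressed through a power series $\chi=1+O(q)$, whose first zero is the dominant singularity. The exponent at this zero has three sources:
\begin{itemize}
\item The explicit logarithmic terms contribute $\chi^{(5c_1^2-c_2)/12}$.
\item The heat equation produces a determinant. We show that it is $\chi$ times a square which does not vanish, so it contributes $\chi^{-c_2/2}$.
\item The $c_1^2$-series contains an infinite quadratic sum $N$, which contributes $\chi^{c_1^2/2}$. We compare its coefficients with expected maxima of random walks and bound them by the reflection principle.
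\end{itemize}
The product is $\chi^{-\delta/12}$. Finally, $\chi$ vanishes like a cube root, which gives the exponent $\delta/36$.

\subsection{The threshold}
For $k\ge1$ and $m,a\ge0$, put $n=km+a$ and
\[
I^{k}_{m,a}(S,L)=\int_{S^{[n]}}\big((-1)^k\ch_{2k}\big)^m\,c_1(L_n)^{2a}.
\]
For $L=K_S$ the last factor is $c_1(S^{[n]})^{2a}$.

\begin{theorem}\label{thmA}
Fix $k\ge1$ and $a\ge0$. Suppose that $\alpha=\delta/36+a/3$ is not in $\{0,-1,-2,\dots\}$. Then, as $m\to\infty$,
\[
I^k_{m,a}(S,L)=(L^2)^a\,\big(A+o(1)\big)\,m!\,R_k^{\,m}\,\frac{m^{\alpha-1}}{\Gamma(\alpha)} .
\]
Here $R_k>0$ depends only on $k$, and $A>0$ depends only on $k,a,c_1^2,c_2$.

In particular, the sign of $(-1)^{km}\int_{S^{[km]}}\ch_{2k}^m$ for large $m$ is positive if $\delta>0$. If $\delta<0$ and $36\nmid\delta$, it is $(-1)^{\lceil-\delta/36\rceil}$.
\end{theorem}

\subsection{The first Pontryagin class}
For $k=1$ the positive half of this statement holds for all $n$, and it holds coefficient by coefficient.

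\begin{theorem}\label{thmB}
For all $m,a\ge0$, the number $I^1_{m,a}(S,L)$ is $(L^2)^a$ times a universal polynomial in $c_2$ and $\delta$ with nonnegative coefficients. If $c_2>0$ and $11c_1^2\le7c_2$, then
\[
(-1)^n\int_{S^{[n]}}p_1^n>0\qquad\text{for all }n\ge1 .
\]
For every $\theta>7/11$ there is a surface with $c_2>0$ and $c_1^2<\theta c_2$ on which this number is negative for all large $n$.
\end{theorem}

This is deduced from an explicit formula. Define power series $\gamma_j(t)$ by the Fourier expansion
\[
\log\frac{\sin\frac12(\varphi-t\sin\varphi)}{\sin\frac12\varphi}=\gamma_0(t)+2\sum_{j\ge1}\gamma_j(t)\cos j\varphi .
\]
The expression $\varphi-t\sin\varphi$ is the one in Kepler's equation with eccentricity $t$.

\begin{theorem}\label{thmC}
Under the change of variables $q=\frac t2\exp(-2t+t^2/2)$ we have
\[
\sum_{n\ge0}q^n\int_{S^{[n]}}e^{-\ch_2+c_1(L_n)}=\exp\Big(c_2F-c_1^2G+\frac{L^2\,t}{4(1-t)}\Big),
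\]
where
\[
F=-\frac7{12}\log(1-t)-\frac t{12}+\frac{t^2}{48},\qquad
G=-\frac5{12}\log(1-t)+\frac t{12}-\frac{t^2}{48}+\frac{\gamma_0}2+\sum_{j\ge1}j\gamma_j^2 .
\]
\end{theorem}

\begin{example}
The first terms are $F=q+\frac{21}4q^2+\frac{302}9q^3+\cdots$ and $G=\frac12q+\frac52q^2+\frac{145}9q^3+\cdots$.
\begin{itemize}
\item For a K3 surface they give the known values $\int c_2^n=24,\ 828,\ 36800$.
\item For $\PP^2$ they give $(-1)^n\int p_1^n=-3,\ -45,\ -1669$. Here $\delta/36=-13/6$, so the sign is also negative for large $n$.
\item A smooth surface of degree $d$ in $\PP^3$ has $\delta=-2d(2d^2-30d+67)$. For $3\le d\le12$ the number $(-1)^n\int p_1^n$ is positive for all $n$. For $d=13$ it is positive for $n=1$ and negative for all large $n$.
\end{itemize}
\end{example}

\subsection*{Related works}
Lemma \ref{lemNek} is the rank one $qq$-character equation of Nekrasov \cite{Nek}. Borodin--Gorin--Guionnet \cite{BGG} used such equations for asymptotic expansions. The leading order in \S\ref{secLead} is the limit shape of Marshakov--Nekrasov \cite{MN}. Quadratic terms like $N$ appear at the same order in $\beta$-ensembles \cite{Che}.

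For tautological Segre and Verlinde series, G\"ottsche--Mellit \cite{GM} conjectured a formula for the $c_1^2$-factor, which Li--Liu--Shi \cite{LLS} proved. For the tangent bundle, \cite{OSV} computes $\int_{S^{[n]}}\ch_{2n}$ when $c_1(S)=0$. Wang--Zhou \cite{WZ} describe the structure of the integrals of odd Chern characters. The identity for maxima of random walks in Appendix \ref{app} is due to Kac \cite{Kac}, see also Spitzer \cite{Spi}.

\section{Minimal geometric input}

\subsection{The tangent character}
The torus fixed points of $(\CC^2)^{[n]}$ are the partitions $\lambda$ of $n$. A box $\square=(i,j)$, with $i,j\ge0$, has corner $c_\square=i\ep_1+j\ep_2$ and centre $x_\square=c_\square+\ep/2$. Put $K_\lambda=\sum_{\square\in\lambda}e^{c_\square}$ and $P=(1-e^{\ep_1})(1-e^{\ep_2})$. The character of the tangent space is \cite[Ch.~5]{Nak}
\begin{equation}\label{eqT}
T_\lambda=K_\lambda^*+e^{\ep}K_\lambda-PK_\lambda K_\lambda^*,
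\end{equation}
where $*$ reverses the weights. We write $\Eu(T_\lambda)$ for the product of the weights.

Fix $k\ge1$ and put $\ell(x)=x^{2k}$. For a polynomial $h$ write $h^\sharp(x)=\frac12\big(h(x+\frac\ep2)+h(x-\frac\ep2)\big)$. Summing $\ell$ over the weights in \eqref{eqT} gives
\begin{equation}\label{eqQuad}
\frac{(2k)!}2\ch_{2k}(T_\lambda)=\sum_{\square}\ell^\sharp(x_\square)+\frac\hbar2\sum_{i,j}\tilde\kappa_{ij}\sum_{\square,\square'}(x^i)^\sharp(x_\square)\,(x^j)^\sharp(x_{\square'}).
\end{equation}
The matrix $\tilde\kappa$ is symmetric, has entries in $\QQ[\ep^2,\hbar]$, and vanishes unless $i+j$ is even and at most $2k-2$. Indeed, the last term of \eqref{eqT} is a second difference of $\ell$, which we symmetrize in $\square,\square'$. The value $\kappa$ of $\tilde\kappa$ at $\ep=\hbar=0$ is given by
\[
\sum_{i,j}\kappa_{ij}x^iy^j=\ell''(x-y).
\]
For $k=1$ the only nonzero entry is $\tilde\kappa_{00}=2$.

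\subsection{Reduction to the plane}
Put $D=q\frac{d}{dq}$ and
\[
\mG=\hbar\log\sum_\lambda\frac{(-q)^{|\lambda|}}{\Eu(T_\lambda)}\exp\Big(\frac{(2k)!}2\ch_{2k}(T_\lambda)\Big).
\]
We show in \S\ref{secHeat} that $\mG$ is a power series in $q,\ep,\hbar$ of the form
\begin{equation}\label{eqG}
\mG=\mG_0(q)+\ep^2G(q)+\hbar F(q)+O(3).
\end{equation}

\begin{proposition}\label{propGlob}
With $W=D^2\mG_0$ we have
\[
\sum_{n\ge0}q^n\int_{S^{[n]}}\exp\Big((-1)^k\frac{(2k)!}2\ch_{2k}+c_1(L_n)\Big)=\exp\Big(c_2F-c_1^2G+\frac{L^2}2W\Big).
\]
\end{proposition}

\begin{proof}
Apply \cite[Thm.~4.2]{EGL} to the class $L-\mO_S$. It says that the logarithm of the left side is a universal linear form in $c_2,c_1^2,L^2$ and $L\cdot K_S$. These numbers are linearly independent on toric pairs $(S,L)$, so we may assume that $(S,L)$ is toric.

At a fixed point $s\in S$, let $\ep_s,\hbar_s$ be the values of $\ep,\hbar$, and let $l_s$ be the weight of $L$. By localization, the logarithm of $\sum_n(-q)^n\int\exp\big(\frac{(2k)!}2\ch_{2k}+c_1(L_n)\big)$ is the part of degree zero in the weights of
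\[
\sum_s\hbar_s^{-1}\,\mG(qe^{l_s};\ep_s,\hbar_s).
\]
We have $\sum_s1=c_2$, $\sum_s\ep_s^2/\hbar_s=-c_1^2$ and $\sum_sl_s^2/\hbar_s=-L^2$. So this part equals $c_2F-c_1^2G-\frac12L^2W$. Since $n=km+a$ in each term, the signs in the statement differ from these by $(-1)^a$. This changes the sign of $L^2$.
\end{proof}

\section{Nekrasov's equation and tautological integrals}

\subsection{The equation}
For a polynomial $V=\sum_{j\ge0}v_jx^j$ with formal coefficients, put $Q=q\exp V^\sharp$ and
\[
Z(V)=\sum_\lambda\frac{(-1)^{|\lambda|}}{\Eu(T_\lambda)}\prod_{\square\in\lambda}Q(x_\square),\qquad\mF=\hbar\log Z .
\]
We write $\EE$ for the average with these weights, $\partial_h$ for the derivative in the direction of a polynomial $h$, and $\partial_j=\partial/\partial v_j$. Thus $\partial_0$ acts as $q\partial_q$. A series is called \emph{regular} if its coefficients are polynomials in $x$. Define
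\[
Y_\lambda(x)=x\prod_{\square\in\lambda}\Big(1-\frac\hbar{(x-x_\square)^2-\ep^2/4}\Big).
\]

\begin{lemma}[\cite{Nek}]\label{lemNek}
The series $\EE\big[Y_\lambda(x+\frac\ep2)\big]+Q(x)\,\EE\big[Y_\lambda(x-\frac\ep2)^{-1}\big]$ is regular.
\end{lemma}

\begin{proof}
The function $Y_\lambda$ is the product of $x-w$ over the weights $w$ of the virtual character $S_\lambda=1-PK_\lambda$. It has simple zeros at $c_\square$ for the addable boxes and simple poles at $c_\square+\ep$ for the removable ones.

Let $\lambda'=\lambda\cup\square$ and $c=c_\square$. By \eqref{eqT} we have $T_{\lambda'}-T_\lambda=e^{-c}S_\lambda+e^{c+\ep}S_{\lambda'}^*$. Hence
\[
\Eu(T_{\lambda'})/\Eu(T_\lambda)=\lim_{x\to c}Y_\lambda(x)Y_{\lambda'}(x+\ep).
\]
It follows that the residue at $x=x_\square$ of the first term for $\lambda'$ cancels that of the second term for $\lambda$. This accounts for all poles.
\end{proof}

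Let $\nabla(x)$ be the derivative in the direction $h$ given by
\[
h^\sharp(y)=\hbar^{-1}\log\Big(1-\frac{\hbar}{(x-y)^2-\ep^2/4}\Big),
\]
expanded in $1/x$. Its coefficients lie in $\QQ[\ep^2,\hbar]$, and
\begin{equation}\label{eqNabla}
\nabla(x)=-x^{-2}\partial_0+O(x^{-3}),\qquad\nabla(x)\big|_{\ep=\hbar=0}=-\sum_{j\ge0}(j+1)x^{-j-2}\partial_j .
\end{equation}
Taylor's formula gives
\begin{equation}\label{eqCum}
\EE\big[Y_\lambda(x)^{\pm1}\big]=x^{\pm1}\exp\sum_{r\ge1}\frac{(\pm1)^r\hbar^{r-1}}{r!}\nabla(x)^r\mF .
\end{equation}
The coefficient of $x^{-1}$ in Lemma \ref{lemNek} reads
\[
q\partial_q\mF=[x^{-1}]\big\{Q(x)\,\EE[Y_\lambda(x-\tfrac\ep2)^{-1}]\big\}.
\]
Together with \eqref{eqCum}, this shows by induction on the power of $q$ that $\mF$ has coefficients in $\QQ[\ep,\hbar]$. We write
\[
\mF=\mF_0+\ep\mF_1+\ep^2\mF_2+\hbar\mF_3+O(3).
\]
The series $\mF$ is homogeneous of degree $2$ when $\deg q=2$ and $\deg v_j=-j$. So each $q$-coefficient of $\mF_i$ is a polynomial in $e^{v_0},v_1,v_2,\dots$.

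\subsection{The leading order}\label{secLead}
Let $V$ be even. Put $x=\sqrt\omega(z+z^{-1})=2\sqrt\omega\cosh\zeta$, and define $\omega$ by
\begin{equation}\label{eqOmega}
\omega=q\exp(\CT V).
\end{equation}
For a polynomial $h$ in $x$, let $h_r$ be the coefficient of $z^r$. Let $h_+$ and $h_-$ be the parts with positive and negative powers of $z$. A prime denotes $d/dx$ and a dot denotes $d/d\zeta$. Let $\vartheta=\omega\partial_\omega$, taken at fixed $z$ and $v_j$. Set
\begin{equation}\label{eqp}
p=\zeta-\tfrac12(V_+-V_-),\qquad\sigma_r=2rV_{2r}=2r\sum_{j\ge r}\binom{2j}{j-r}v_{2j}\,\omega^j,\qquad\chi=\dot p(0)=1-\sum_{r\ge1}\sigma_r .
\end{equation}
Expanding $\sinh p$ shows that
\[
\sinh p=e^f\sinh\zeta,\qquad f=\gamma_0+\sum_{j\ge1}\gamma_j(z^{2j}+z^{-2j}),
\]
where $f$ is regular and the $\gamma_j$ are power series in the $\sigma_r$. We put
\[
N=\sum_{j\ge1}j\gamma_j^2 .
\]

Three elementary facts will be used.
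\begin{enumerate}
\item[(a)] If $h=O(x^{-2})$ and $h\sinh p$ is regular, then $h=0$. Indeed, $h\sqrt{x^2-4\omega}$ is then regular and $O(x^{-1})$.
\item[(b)] Let $h$ be a rational function of $z^2$ with poles only at $z^2=0,1,\infty$. If $h$ is odd in $\zeta$, then $\CT h=\Res_{\zeta=0}h\,d\zeta$. This is the residue theorem, because the residues at $0$ and $\infty$ agree.
\item[(c)] We have $2\sinh\zeta\cdot\vartheta V=\cosh\zeta\cdot\dot V$. Separating positive and negative powers of $z$ gives $2\vartheta p=\coth\zeta\,(\dot p-1+\vartheta\CT V)$. Write $p=\chi\zeta(1+\beta\zeta^2+\cdots)$ and expand at $\zeta=0$. This yields
\begin{equation}\label{eqc}
\chi=1-\vartheta\CT V,\qquad2\vartheta p=(\dot p-\chi)\coth\zeta,\qquad\beta=\tfrac23\,\vartheta\log\chi .
\end{equation}
In particular, $\chi\,q\partial_q=\vartheta$ on functions of $q$ and $V$.
\end{enumerate}

Define a linear form and a bilinear form on polynomials by
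\[
\mathsf m(h)=\partial_h\mF_0,\qquad C(h,g)=\partial_h\partial_g\mF_0 .
\]

\begin{lemma}\label{lemLead}
Let $V$ be even, and let $y_0=\log x+\nabla(x)\mF$ at $\ep=\hbar=0$. Let $H$ and $\tilde H$ be antiderivatives of polynomials $h$ and $\tilde h$. Then
\[
y_0=\log(\sqrt\omega\,z)+V_-=\tfrac12(\log q+V)+p,\qquad\partial_hy_0=(H_-)',\qquad C(h,\tilde h)=\sum_{r\ge1}rH_r\tilde H_r .
\]
\end{lemma}

\begin{proof}
At $\ep=\hbar=0$, Lemma \ref{lemNek} says that $e^{y_0}+qe^{V-y_0}$ is regular. This determines $e^{y_0}=x+O(x^{-1})$ recursively in $q$. For the stated $y_0$ the sum is $2\sqrt q\,e^{V/2}\cosh p$, which is regular.

Applying $\partial_h$ to the equation shows that $(2\partial_hy_0-h)\sinh p$ is regular. The function $(H_-)'=O(x^{-2})$ has the same property, since $2(H_-)'-h=(\dot H_--\dot H_+)/(2\sqrt\omega\sinh\zeta)$. So the two agree by (a). Finally, \eqref{eqNabla} gives $C(h,\tilde h)=-[x^{-1}]\{\tilde H\,\partial_hy_0\}=-\CT(\tilde H\dot H_-)$.
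\end{proof}

It follows that $\mathsf m(x^j)$ is a polynomial in $\omega,v_2,v_4,\dots$, which vanishes for odd $j$. Moreover, $C(x^i,x^j)$ is a positive multiple of $\omega^{(i+j+2)/2}$ if $i+j$ is even, and is zero otherwise.

\subsection{The second order}

\begin{proposition}\label{propSecond}
Let $V$ be even. Let $\Lambda$ be the polynomial in $\omega$ and the $v_j$ defined by $\vartheta\Lambda=(1-\chi^2)/24$ and $\Lambda|_{\omega=0}=0$. Then
\[
\mF_1=0,\qquad\mF_2=-\frac5{12}\log\chi+\Lambda+\frac{\gamma_0}2+N,\qquad\mF_3=-\frac1{12}\log\chi-\Lambda .
\]
Each $\partial_j\mF_1$ is a polynomial in $\omega$ and finitely many $\gamma_i$.
\end{proposition}

\begin{proof}
Write
\[
\log x+\nabla(x)\mF=\tfrac12(\log q+V)+u,\qquad u=p+\ep u_1+\ep^2u_2+\hbar u_3+O(3).
\]
By \eqref{eqNabla}, we have $u_i=-x^{-2}q\partial_q\mF_i+O(x^{-3})$.

At $\ep=\hbar=0$, the operator $\nabla(x)$ is the derivative in the direction $y\mapsto-(x-y)^{-2}$. Lemma \ref{lemLead} therefore gives
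\[
\nu:=\nabla(x)^2\mF\big|_{\ep=\hbar=0}=\sum_{r\ge1}\frac{rz^{-2r}}{4\omega\sinh^2\zeta}=\frac1{16\omega\sinh^4\zeta}.
\]
Divide the series of Lemma \ref{lemNek} by $2\sqrt q\exp\frac12V(x+\frac\ep2)$ and use \eqref{eqCum}. We find that
\begin{equation}\label{eqLoop}
e^{\ep u'/2+\hbar\nu/2}\cosh\big(u+\ep^2u''/8\big)\quad\text{is regular up to }O(3).
\end{equation}

\emph{Order $\ep$.} The condition is that $u_1\sinh p+\frac12p'\cosh p$ is regular. Put
\[
g=\tfrac12(1+\dot f_+-\dot f_-),\qquad\rho=\tfrac12\dot p\coth p=\tfrac12(\coth\zeta+\dot f).
\]
Then $g$ is even in $\zeta$ and $\rho$ is odd. We claim that
\[
u_1=-\Big(\tfrac12\log(1-z^{-2})+f_-\Big)'=\frac{g-\rho}{2\sqrt\omega\sinh\zeta}.
\]
For this function the expression to be tested is $ge^f/(2\sqrt\omega)$, which is regular. So the claim follows from (a). Since $u_1=O(x^{-3})$, we get $\mF_1=0$. The other coefficients of $u_1$ give the assertion on $\partial_j\mF_1$.

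At the next two orders, \eqref{eqLoop} says that $(u_i+\Phi_i)\sinh p$ is regular, where
\[
\Phi_2=\frac{p''}8+\frac{p'u_1}2+\Big(\frac{u_1'+u_1^2}2+\frac{p'^2}8\Big)\coth p,\qquad\Phi_3=\frac\nu2\coth p .
\]
Hence $(u_i+\Phi_i)\sqrt{x^2-4\omega}$ has no term in $x^{-1}$. This means that
\[
\vartheta\mF_i=\chi\CT\Psi_i,\qquad\text{where }\Psi_i=4\omega\sinh^2\zeta\cdot\Phi_i .
\]
With $b=\beta+\chi^2/6$, the expansions at $\zeta=0$ that we need are
\[
\chi\coth p=\frac1\zeta+\Big(\frac{\chi^2}3-\beta\Big)\zeta+\cdots,\qquad\rho=\frac1{2\zeta}+b\zeta+\cdots,\qquad\frac{\ddot f(0)}2=b-\frac16 .
\]

\emph{Order $\hbar$.} The function $\Psi_3=\coth p/(8\sinh^2\zeta)$ is odd. So (b) gives
\begin{equation}\label{eqF3}
\vartheta\mF_3=\frac{\chi^2-1}{24}-\frac\beta8 .
\end{equation}

\emph{Order $\ep^2$.} The odd and even parts of $\Psi_2$ are
\begin{align*}
\Psi^{\rm odd}&=\tfrac18\big(\ddot p-\dot p\coth\zeta-\dot p^2\coth p\big)+\tfrac12\big(g^2+\rho^2-\dot\rho+\rho\coth\zeta\big)\coth p,\\
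\Psi^{\rm even}&=\tfrac12\,\partial_\zeta(g\coth p)-\tfrac12\,g\coth p\coth\zeta .
\end{align*}
We have $\rho^2-\dot\rho+\rho\coth\zeta=\frac5{4\zeta^2}+b+\frac16+\cdots$. By (b),
\[
\chi\CT\Psi^{\rm odd}=\frac{g(0)^2}2+\frac{\chi^2}{24}+\frac1{12}-\frac\beta8 .
\]
For the even part, multiply the middle identity of \eqref{eqc} by $\coth p$:
\[
\chi\coth p\coth\zeta=\coth^2\zeta+\dot f\coth\zeta-2\vartheta f .
\]
Now use the expansions
\[
\coth\zeta=1+2\sum_{j\ge1}z^{-2j},\qquad\coth^2\zeta=1+4\sum_{j\ge1}jz^{-2j},\qquad g=\tfrac12+\sum_{j\ge1}j\gamma_j(z^{2j}+z^{-2j}),
\]
together with $2g\dot f=\dot f_++\dot f_+^2+\dot f_--\dot f_-^2$. They give
\begin{align*}
\CT(g\coth^2\zeta)&=\tfrac12+\tfrac12\ddot f(0)=b+\tfrac13,\\
\CT(g\dot f\coth\zeta)&=\dot f_+(0)+\dot f_+(0)^2=g(0)^2-\tfrac14,\\
\CT(g\,\vartheta f)&=\vartheta(\gamma_0/2+N).
\end{align*}
The total derivative in $\Psi^{\rm even}$ has no constant term. When we add the two parts, $g(0)^2$ cancels and we obtain
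\begin{equation}\label{eqF2}
\vartheta\mF_2=\frac{1-\chi^2}{24}-\frac{5\beta}8+\vartheta\Big(\frac{\gamma_0}2+N\Big).
\end{equation}
Substitute $\beta=\frac23\vartheta\log\chi$ in \eqref{eqF3} and \eqref{eqF2}, and integrate from $\omega=0$.
\end{proof}

\section{Computing invariants}

\subsection{Restoring the quadratic term}\label{secHeat}
From now on, $V$ is the unique power series in $q$ that solves
\begin{equation}\label{eqSelf}
V(x)=\ell(x)+\mathsf m\big(\ell''(x-\cdot)\big),
\end{equation}
where $\mathsf m$ is evaluated at $V$. It is an even polynomial in $x$. All objects of the previous section thus become power series in $q$.

On polynomials of degree at most $2k-2$ define the operator $M=\kappa C$, that is,
\[
(Mh)(x)=C\big(h,\ell''(x-\cdot)\big).
\]
It preserves parity. Let $d_+$ and $d_-$ be the determinants of $1-M$ on the even and on the odd polynomials.

\begin{proposition}\label{propHeat}
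The expansion \eqref{eqG} holds, with
\begin{gather*}
F=\mF_3-\tfrac12\log(d_+d_-)+P_3,\qquad G=\mF_2+\tfrac12\,\mathsf w^{\sf T}(1-M)^{-1}\kappa\,\mathsf w+P_2,\\
W=C\big(1,(1-M)^{-1}1\big).
\end{gather*}
Here the vector $\mathsf w=(\partial_j\mF_1)_j$ is supported on odd $j$. The terms $P_2,P_3$ are quadratic forms in the $\mathsf m(x^j)$, and they vanish for $k=1$.
\end{proposition}

\begin{proof}
Put $\mG^\tau=\hbar\log\big(\exp(\frac{\tau\hbar}2\sum\tilde\kappa_{ij}\partial_i\partial_j)Z\big)$. By \eqref{eqQuad}, $\mG$ is the value of $\mG^1$ at the polynomial $\ell$. We have $\mG^0=\mF$ and
\[
\partial_\tau\mG^\tau=\tfrac12\sum_{i,j}\tilde\kappa_{ij}\big(\partial_i\mG^\tau\,\partial_j\mG^\tau+\hbar\,\partial_i\partial_j\mG^\tau\big).
\]
So $\mG^\tau$ is a power series in $\ep$ and $\hbar$. Write its first coefficients as $\mG^\tau_0,\dots,\mG^\tau_3$, as we did for $\mF$.

The characteristics of the equation for $\mG^\tau_0$ are the lines $\tau\mapsto V-\tau\kappa\,\mathsf m$. By \eqref{eqSelf}, the one starting at our $V$ reaches $\ell$ at $\tau=1$. The function $\mG^\tau_1$ and the gradient of $\mG^\tau_0$ are constant along characteristics. Hence $\mG^\tau_0$ has Hessian $C(1-\tau M)^{-1}$, and $\mG^\tau_1$ has gradient $(1-\tau M^{\sf T})^{-1}\mathsf w$. This gives $W$. Since $\mF_1$ vanishes on all even polynomials, there is no term linear in $\ep$, and $\mathsf w$ is supported on odd $j$.

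Along the characteristic, the remaining two equations are
\[
\frac{d\mG^\tau_3}{d\tau}=\tfrac12\operatorname{tr}M(1-\tau M)^{-1}+P_3,\qquad\frac{d\mG^\tau_2}{d\tau}=\tfrac12\,\mathsf w^{\sf T}(1-\tau M)^{-2}\kappa\,\mathsf w+P_2 .
\]
The terms $P_3$ and $P_2$ come from the coefficients of $\hbar$ and $\ep^2$ in $\tilde\kappa$. Now integrate from $0$ to $1$.
\end{proof}

\subsection{The determinants}
The next lemma is the reason why the exponent in Theorem \ref{thmA} does not depend on $k$. Put $\mu(h)=h(0)+\mathsf m(h'')$.

\begin{lemma}\label{lemDet}
For every even polynomial $h$ of degree at most $2k-2$,
\begin{equation}\label{eqMu}
\mu(h)-\mu(Mh)=\chi\CT h .
\end{equation}
Moreover, with the adjugate taken on even polynomials,
\[
d_-=\CT\big(\adj(1-M)\,1\big),\qquad d_+=\chi\,d_-,\qquad D\log\omega=\chi^{-2}.
\]
\end{lemma}

\begin{proof}
An antiderivative $H$ of $h$ satisfies
\begin{equation}\label{eqTel}
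rH_r=\sqrt\omega\,(h_{r-1}-h_{r+1}).
\end{equation}
We compute the coefficient of $x^{-1}$ in $(h-2\partial_hy_0)\,p'$ in two ways. By Lemma \ref{lemLead}, (b) and \eqref{eqTel}, it is
\[
\CT\frac{(\dot H_+-\dot H_-)\,\dot p}{2\sqrt\omega\sinh\zeta}=\frac\chi{\sqrt\omega}\sum_{r\ge1}rH_r=\chi\CT h .
\]
On the other hand, $p'=y_0'-V'/2$, so by \eqref{eqNabla} it is $\mu(h)-C(h,V'')$. Equation \eqref{eqSelf} gives $C(h,V'')=\mu(Mh)$. This proves \eqref{eqMu}.

For any polynomials $h$ and $\tilde h$, formula \eqref{eqTel} makes the following sum telescope:
\[
C(h',\tilde h)+C(h,\tilde h')=\sqrt\omega\,(h_0\tilde h_1+h_1\tilde h_0).
\]
The right side vanishes if $h$ is even and $\CT h=0$. For such $h$ we get $M(h')=(Mh)'$.

Split the even polynomials as the constants plus $\ker\CT$. We have shown that differentiation identifies the diagonal block of $1-M$ on $\ker\CT$ with $1-M$ on the odd polynomials. Cramer's rule gives the formula for $d_-$. Applying \eqref{eqMu} to $h=\adj(1-M)\,1$ then gives $d_+=\chi d_-$.

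Finally, differentiating \eqref{eqSelf} shows that $1+DV=(1-M)^{-1}1$. Differentiating \eqref{eqOmega} gives $\chi\,D\log\omega=\CT(1+DV)=\chi^{-1}$.
\end{proof}

Combining the last three results, we have
\begin{align}
F&=-\tfrac7{12}\log\chi-\log d_--\Lambda+P_3,\label{eqFfin}\\
G&=-\tfrac{11}{12}\log\chi+\big(N+\tfrac12\log\chi\big)+\tfrac12\gamma_0+\Lambda+\tfrac12\,\mathsf w^{\sf T}(1-M)^{-1}\kappa\,\mathsf w+P_2,\label{eqGfin}\\
W&=C\big(1,\adj(1-M)\,1\big)/(\chi\,d_-).\label{eqWfin}
\end{align}

\begin{proof}[Proof of Theorem \ref{thmC}]
For $k=1$ we have $V=x^2+2\mathsf m(1)$, and Lemma \ref{lemLead} gives $\mathsf m(1)=\omega-\omega^2$. Put $t=\sigma_1=2\omega$. Then \eqref{eqOmega} becomes $q=\frac t2\exp(-2t+t^2/2)$. We have $\chi=1-t$, $\Lambda=\frac t{12}-\frac{t^2}{48}$ and $C(1,1)=t/2$. The space of odd polynomials is zero, so $d_-=1$ and the term with $\mathsf w$ is absent.

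At $\zeta=i\varphi/2$ we get $p=\frac i2(\varphi-t\sin\varphi)$, so the $\gamma_j$ are those of the introduction. The theorem now follows from Proposition \ref{propGlob} and \eqref{eqFfin}--\eqref{eqWfin}.
\end{proof}

\begin{remark}
For $k=2$ the formulae give $F=\frac{15}2q^2+\cdots$ and $G=5q^2+\cdots$. Thus $\int_{S^{[2]}}\ch_4=\frac58c_2-\frac5{12}c_1^2$, in agreement with \cite{OSV}.
\end{remark}

\section{Signs}

\subsection{The dominant singularity}

\begin{proposition}\label{propSing}
There are $q_c,\eta>0$ such that $\omega$ and $V$ continue analytically to
\[
\Delta=\{|q|<q_c+\eta\}\setminus\{q:\ q^k\in[q_c^k,\infty)\}
\]
and have limits at $q_c$. They have the following properties.
\begin{enumerate}
\item[(i)] We have $\sum_r\sigma_r(q_c)=1$, and $|\sigma_r(q)|<\sigma_r(q_c)$ on $\Delta$ for $1\le r\le k$.
\item[(ii)] The function $d_-$ has no zero on $\Delta$. Both $d_-$ and $C(1,\adj(1-M)1)$ are positive at $q_c$.
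\item[(iii)] As $q\to q_c$ in $\Delta$, we have $\chi\sim c\,(1-q/q_c)^{1/3}$ for some $c>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Positivity.} By \eqref{eqOmega}, $\omega$ has nonnegative coefficients as a series in $q$ and the $v_{2j}$. So does $\mathsf m(x^{2j})$, because $q\partial_q\mathsf m(x^{2j})=C(1,x^{2j})$. Iterating \eqref{eqSelf}, we see that $\omega$, $v_{2j}$ and $\sigma_r$ have nonnegative coefficients in $q$. By homogeneity, $\omega/q$ is a series in $q^k$, and its coefficient of $q^k$ is positive.

In the monomial basis of the even polynomials, each entry of $M$ is a nonzero polynomial in $\omega$ with nonnegative coefficients and no constant term. In the rest of the proof $M$ denotes this matrix.

\emph{The radius.} Regard \eqref{eqOmega} and \eqref{eqSelf} as an analytic system for $(\omega,V)$, with $\mathsf m$ written as a polynomial in $(\omega,V)$. Along the solution its Jacobian determinant is $\chi d_+$. So the series converge near $0$.

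Let $q_c$ be the supremum of those $q>0$ at which they converge and $\chi>0$. As $q\uparrow q_c$, the inequalities $\sigma_r<1$ bound $\omega$ and $v_2,\dots,v_{2k-2}$, since $v_{2k}=1$. Then \eqref{eqSelf} bounds $v_0$, and $q\le\omega$. Hence $q_c$ is finite and the series converge on $|q|\le q_c$.

For $0<q\le q_c$, the forms $\mu$ and $\CT$ are positive on even monomials. By \eqref{eqMu} and the Perron--Frobenius theorem, the spectral radius of $M$ is less than $1$ when $\chi>0$, and equals $1$ when $\chi=0$. If $\chi(q_c)>0$, then $d_+(q_c)\ne0$ and the solution continues past $q_c$. By Pringsheim's theorem this contradicts the definition of $q_c$. So $\chi(q_c)=0$.

At $q_c$ the Perron eigenvalue of $M$ is therefore $1$, and $\adj(1-M)$ has positive entries. With Lemma \ref{lemDet}, this gives the two inequalities at $q_c$ in (ii).

\emph{The other points of the disc.} Let $|q|\le q_c$ and $q^k\ne q_c^k$. Then $|\omega(q)|<\omega(q_c)$. So the $\sigma_r$ and the entries of $M$ are strictly smaller in modulus than at $q_c$. Hence $\chi$, $d_+$ and $d_-$ are nonzero at $q$, and the solution continues analytically to a neighbourhood of $q$.

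\emph{Near $q_c$.} We use $\omega$ as the parameter. To keep $\omega$ fixed under a variation $h$ of $V$, one has to change $\log q$ by $-\CT h$. So the linearization of \eqref{eqSelf} at fixed $\omega$ is
\[
h\mapsto h-M(h-\CT h).
\]
By the proof of Lemma \ref{lemDet} its determinant is $d_-$, which is nonzero at $q_c$. Thus $V$ is an analytic function of $\omega$ near $\omega_c=\omega(q_c)$.

For real $\omega<\omega_c$ the coefficients of $V$ are nondecreasing. So \eqref{eqp} gives $d\sigma_r/d\omega>0$ at $\omega_c$, and $\chi$ has a simple zero there. From $d\log q=\chi^2\,d\log\omega$ we see that $1-q/q_c$ has a triple zero. Hence $\omega$ is an analytic function of $w=(1-q/q_c)^{1/3}$, with $\omega=\omega_c-c'w+O(w^2)$ and $c'>0$. This proves (iii).

Off the slit we have $|\arg w|<\pi/3$, so $|\sigma_r(q)|<\sigma_r(q_c)$ near $q_c$. The other roots of $q^k=q_c^k$ are treated by homogeneity. Compactness then provides $\eta$.
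\end{proof}

\subsection{Asymptotics}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lemAbs}, the series $\gamma_j$ and $N+\frac12\log\chi$ in the variables $\sigma_r$ converge absolutely at $\sigma(q_c)$. By Proposition \ref{propSing}(i), they define analytic functions on $\Delta$ with real limits at $q_c$. The same holds for $\mathsf w$, by Proposition \ref{propSecond}. The inverse of $1-M$ in \eqref{eqGfin} is taken only on odd polynomials, where its denominator is $d_-$.

So $F+\frac7{12}\log\chi$ and $G+\frac{11}{12}\log\chi$ are analytic on $\Delta$ with real limits at $q_c$, and $\chi W$ has a positive limit. By Proposition \ref{propSing}(iii),
\[
(W/q)^a\exp(c_2F-c_1^2G)\sim A_1\,\chi^{-a-\delta/12}\sim A_2\,\big(1-q^k/q_c^k\big)^{-\alpha},\qquad A_1,A_2>0 .
\]
The left side is a function of $q^k$.

We use the transfer theorem of Flajolet--Odlyzko \cite{FO}. It states that if $\phi(s)$ is analytic on $\{|s|<1+\eta\}\setminus[1,\infty)$ and $\phi\sim(1-s)^{-\alpha}$ as $s\to1$, with $\alpha\notin\{0,-1,\dots\}$, then $[s^m]\{\phi\}\sim m^{\alpha-1}/\Gamma(\alpha)$.

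By Proposition \ref{propGlob},
\[
I^k_{m,a}(S,L)=m!\Big(\frac2{(2k)!}\Big)^m\frac{(2a)!}{a!}\Big(\frac{L^2}2\Big)^a\,[q^{km}]\big\{(W/q)^a\exp(c_2F-c_1^2G)\big\}.
\]
The theorem follows with $R_k=2/\big((2k)!\,q_c^k\big)$.
\end{proof}

\subsection{Positivity for all $n$}

\begin{proof}[Proof of Theorem \ref{thmB}]
The series $t(q)=2q+\cdots$ satisfies $Dt=t/(1-t)^2$, so all its coefficients are positive. The exponent in Theorem \ref{thmC} equals
\[
\frac{c_2}{11}\,(11F-7G)+\frac\delta{11}\,G+\frac{L^2t}{4(1-t)} .
\]
For the first two assertions it is therefore enough to show that $G$ and $11F-7G$ have positive coefficients in $t$.

Let $b_n$ be the density of a sum of $n$ independent variables uniform on $[-1,1]$. Then $0<b_n(0)\le\frac12$. Lemmas \ref{lemFour} and \ref{lemSharp} give
\[
\gamma_0=-\sum_{n\ge1}\frac{b_n(0)}nt^n,\qquad0\le[t^n]\{N\}\le\frac1{2n}.
\]
We have $G=\frac t4+\frac{t^2}8+\cdots$, and $[t^n]\{G\}\ge\frac5{12n}-\frac1{4n}>0$ for $n\ge3$. Next,
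\[
11F-7G=7\Big(-\frac12\log(1-t)-N\Big)-\frac72\gamma_0-\frac32t+\frac38t^2 .
\]
The coefficient of $t$ is $15/4$. For $n\ge2$ the coefficient of $t^n$ is at least $7b_n(0)/(2n)>0$.

For the last assertion, take a smooth surface of degree $d\ge13$ in $\PP^3$. It has $\delta<0$. Blowing up a point raises $\delta$ by $18$, so some blow-up has $-18\le\delta<0$. There $\Gamma(\delta/36)<0$, and Theorem \ref{thmA} gives a negative sign for all large $n$. The slope $c_1^2/c_2=\frac7{11}-\frac\delta{11c_2}$ of this surface tends to $7/11$ as $d\to\infty$.
\end{proof}

\appendix
\section{The series $N$ and random walks}\label{app}
Here $\sigma_1,\dots,\sigma_k$ are independent variables, and $\chi=1-\sum_r\sigma_r$. Let $U_r$ be the uniform density on $[-r,r]$, with half its value at the two endpoints. Put $B=\sum_r\sigma_rU_r$.

A convolution of $n$ of the $U_r$ is even and log-concave, hence nonincreasing on $[0,\infty)$. It is $O(n^{-1/2})$ uniformly. Indeed, for $n\ge2$, Fourier inversion and H\"older's inequality bound it by $\frac1{2\pi}\int|\sin\varphi/\varphi|^n\,d\varphi$.

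\begin{lemma}\label{lemFour}
We have $\gamma_j=-\sum_{n\ge1}B^{*n}(j)/n$.
\end{lemma}

\begin{proof}
Put $s(\varphi)=\sum_r\sigma_r\sin(r\varphi)/r$. At $\zeta=i\varphi/2$ we have
\[
f=\log\sin\tfrac12\big(\varphi-s(\varphi)\big)-\log\sin\tfrac12\varphi .
\]
The Fourier transform of $B$ is $\hat B(\varphi)=s(\varphi)/\varphi$. By Taylor's formula and the partial fractions of the cotangent, the part of $f$ of degree $n\ge2$ in $\sigma$ is
\[
-\frac1n\sum_{l\in\mathbb Z}\hat B(\varphi+2\pi l)^n .
\]
Its $j$th Fourier coefficient is $-B^{*n}(j)/n$. The linear part is $-\frac12s(\varphi)\cot\frac\varphi2=-\sum_jB(j)e^{ij\varphi}$. The sum of these parts converges uniformly to $f$ when $\sum_r|\sigma_r|<1$.
\end{proof}

We compare $N$ with its continuous analogue:
\[
N=\sum_{i,i'\ge1}\frac1{ii'}\sum_{j\ge1}jB^{*i}(j)B^{*i'}(j),\qquad N^c=\sum_{i,i'\ge1}\frac1{ii'}\int_0^\infty xB^{*i}(x)B^{*i'}(x)\,dx .
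\]

\begin{lemma}\label{lemRefl}
The series $-\frac12\log\chi-N^c$ has nonnegative coefficients.
\end{lemma}

\begin{proof}
Fix a monomial $\sigma_{r_1}\cdots\sigma_{r_n}$ with $n\ge2$. Consider a walk $S_0=0,S_1,\dots,S_n$ whose independent steps have the densities $U_{r_1},\dots,U_{r_n}$, taken in a uniformly random order. Let $b$ be the density of $S_n$.

Divide the coefficients of our monomial by the number of distinct orderings of $r_1,\dots,r_n$. For $-\frac12\log\chi$ this gives $\frac1{2n}$. For $N^c$, the identity $\frac1{ii'}=\frac1n\big(\frac1i+\frac1{i'}\big)$ gives
\[
\frac2n\,b(0)\sum_{i=1}^n\frac1i\,\EE\big[\max(0,S_i)\mid S_n=0\big]=\frac2n\,b(0)\,\EE\Big[\max_{0\le i\le n}S_i\ \Big|\ S_n=0\Big].
\]
This equality is Kac's identity \cite{Kac,Spi}. It states that $\sum_{i\ge1}\max(0,S_i)/i$ and $\max_iS_i$ have the same average over all orderings of any $n$ real steps.

Fix the order of the densities, and let $x>0$. Let $\tau$ be the first time at which $S_\tau>x$, and let $b^{(i)}$ be the density of $S_n-S_i$. When $\tau=i$ we have $|2x-S_i|<S_i$. Therefore
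\[
b(0)\,\PP(\tau<n\mid S_n=0)=\sum_{i<n}\EE\big[1_{\tau=i}\,b^{(i)}(S_i)\big]\le\sum_{i<n}\EE\big[1_{\tau=i}\,b^{(i)}(2x-S_i)\big]\le b(2x).
\]
Integrating over $x>0$ gives $b(0)\,\EE[\max_iS_i\mid S_n=0]\le\frac14$.
\end{proof}

\begin{lemma}\label{lemAbs}
The series $\gamma_j$ and $N+\frac12\log\chi$ converge absolutely when $\sum_r|\sigma_r|\le1$.
\end{lemma}

\begin{proof}
For $\gamma_j$ this follows from Lemma \ref{lemFour} and the bound $O(n^{-1/2})$.

Let $b$ and $\tilde b$ be convolutions of $i$ and $i'$ of the $U_r$, with $i\le i'$. The function $xb(x)\tilde b(x)$ is unimodal on $[0,\infty)$. It is $O(i'^{-1/2})$, since $xb(x)\le\frac12$. So its sum over the positive integers differs from its integral by $O(i'^{-1/2})$. As $\sum_{i\le i'}i^{-1}i'^{-3/2}$ is finite, $N-N^c$ converges absolutely.

By Lemma \ref{lemRefl} and monotone convergence, it remains to prove that
\[
N\ge-\tfrac12\log\chi-O(1)\qquad\text{for }\sigma_r\ge0\text{ and }0<\chi\le\tfrac14 .
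\]
Put $\xi=1-\sqrt\chi$. On $[0,\pi]$ we have $0\le\varphi-s(\varphi)\le\chi\varphi+k^2\varphi^3/6$ and $\sin\frac\varphi2\ge\frac\varphi\pi$. Hence
\[
f\le\log\frac{\pi k^2}2+2\log|1-\xi e^{i\varphi}| .
\]
Take the Poisson integrals of both sides at the point $\xi$:
\[
\gamma_0+2\sum_{j\ge1}\gamma_j\xi^j\le\log\frac{\pi k^2}2+2\log(1-\xi^2).
\]
Summing the inequalities $j\gamma_j^2\ge-2\gamma_j\xi^j-\xi^{2j}/j$ now gives
\[
N\ge\gamma_0-\log\frac{\pi k^2}2-\log(1-\xi^2)\ge\gamma_0-\log(\pi k^2)-\tfrac12\log\chi .
\]
Since $\gamma_0$ is bounded, this finishes the proof.
\end{proof}

\begin{lemma}\label{lemSharp}
For $k=1$ and $t=\sigma_1$ we have $0\le[t^n]\{N\}\le\frac1{2n}$.
\end{lemma}

\begin{proof}
Let $b_i=U_1^{*i}$. By Lemma \ref{lemRefl} it is enough to show that
\[
\sum_{j\ge1}j\,b_i(j)b_{i'}(j)\le\int_0^\infty x\,b_i(x)b_{i'}(x)\,dx .
\]
For $i=1$ the left side is $\frac14b_{i'}(1)$. This is at most $\int_0^1\frac x2\,b_{i'}(x)\,dx$, by monotonicity. So assume $i,i'\ge2$.

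We claim that $y\mapsto b_i(\sqrt y)$ is convex for $i\ge2$. By Archimedes' theorem, $b_i$ is the density of one coordinate of a sum of $i$ independent uniform unit vectors in $\mathbb R^3$. If this sum has the radial density $\varrho_i$, then
\[
b_i(\sqrt y)=\pi\int_y^\infty\varrho_i(\sqrt w)\,dw .
\]
So we need $\varrho_i$ to be nonincreasing. We have $\varrho_2(r)=\frac1{8\pi r}$ on $(0,2)$. Also $\varrho_3(r)=\frac1{8\pi}$ on $(0,1)$ and $\varrho_3(r)=\frac{3-r}{16\pi r}$ on $(1,3)$. Both vanish further out, so both are nonincreasing.

Radially nonincreasing functions are mixtures of indicator functions of balls. They are closed under convolution, because the volume of the intersection of two balls does not increase with the distance between their centres. Every $i\ge2$ is a sum of $2$'s and $3$'s, so the claim follows.

The function $\phi(y)=b_i(\sqrt y)\,b_{i'}(\sqrt y)$ is a product of nonnegative, nonincreasing, convex functions, so it is convex. The interval $[j(j-1),j(j+1)]$ has midpoint $j^2$ and length $2j$. Jensen's inequality gives
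\[
\sum_{j\ge1}j\,\phi(j^2)\le\frac12\int_0^\infty\phi(y)\,dy=\int_0^\infty x\,b_i(x)b_{i'}(x)\,dx .\qedhere
\]
\end{proof}

\end{document}
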